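\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\Def{\medskip\noindent\textbf{Definition: }}
\newcommand\rem{\medskip\noindent\textbf{Remark: }}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\BB{\mathcal{B}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ad{\mathrm{ad}\,}
\newcommand\dist{\mathrm{dist}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\title{Unique continuation of Floquet exponents and full-measure reducibility of quasiperiodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Abstract: We consider an arbitrary analytic one-parameter family of almost reducible quasiperiodic cocycles, of any dimension, over a Diophantine frequency. No transversality or monotonicity is assumed. We show that either almost all the cocycles of the family are reducible, or almost all of them share one Liouville relative exponent. In particular, a single complex parameter with simple Lyapunov spectrum forces reducibility almost everywhere. We give applications to linear Lie groups and to subcritical $SL(2,\R)$-cocycles, and we answer a question of Chavaudret on the loss of periodicity.

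\section*{Introduction}

Fix a Diophantine vector $\omega\in\R^d$, so that $|\langle k,\omega\rangle|\geq\kappa|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$. An analytic map $A:\T^d\to gl(n,\C)$ generates a cocycle, which we identify with $A$, through
$$\frac{d}{dt}X^t(\theta)=A(\theta+t\omega)X^t(\theta),\qquad X^0=Id .$$
For $0<h\leq1$, let $\BB_h$ be the Banach algebra of matrix-valued functions with norm $|F|_h=\sum_k\|\hat F(k)\|e^{h|k|}$. An analytic map $Z:\T^d\to GL(n,\C)$ conjugates $A$ to $Z*A=(\partial_\omega Z+ZA)Z^{-1}$. Set $\gamma_k=2i\pi\langle k,\omega\rangle$ and $\Gamma=\{\gamma_k:k\in\Z^d\}$.

\Def $A$ is \emph{reducible} if it is conjugate to a constant $B$. The eigenvalues of $B$, which are determined modulo $\Gamma$, are the \emph{exponents} of $A$. The cocycle is \emph{almost reducible} if there are $h>0$, $T_m\to\infty$ and $Z_m^{\pm1}\in\BB_h$ such that $Z_m*A=B_m+F_m$, with $B_m$ constant, $\|B_m\|\leq e^{T_m}$ and $|F_m|_h\leq e^{-T_m^4}$.

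\rem This includes the usual notion, in which $B_m$ is bounded and $F_m\to0$. It is an open condition, and it holds for $B+F$ whenever $|F|_h$ is small in terms of $\omega,n,h$ and $\|B\|$ (lemma \ref{disc}).

\Def A number $z\in\C$ is \emph{Diophantine} if $|z-\gamma_k|\geq c(1+|k|)^{-\sigma}$ for some $c,\sigma>0$ and all $k$. It is \emph{resonant} if $z\in\Gamma$, and \emph{Liouville} in all other cases. A cocycle is \emph{Diophantine reducible} if it is reducible and no difference of two exponents is Liouville. It is \emph{strictly} so if, in addition, its $n$ exponents are distinct modulo $\Gamma$.

\medskip
Differences of exponents have a substitute which makes sense without reducibility.

\Def $z\in\C$ is a \emph{relative exponent} of $A$ if, for some $c>0$ and every large $N$, there is a non-zero matrix-valued trigonometric polynomial $Y$ of degree at most $N$ such that
$$\|\partial_\omega Y-[A,Y]+zY\|_0\leq e^{-N^c}\|Y\|_0 .$$

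Let $\Lambda\subset\C$ be open and connected. Let $\la\mapsto A_\la$ be a holomorphic map from $\Lambda$ to some $\BB_{h_0}$, and assume that every $A_\la$ is almost reducible. By \emph{length} we mean one-dimensional Hausdorff measure. Our main results are the following.

\begin{thm}\label{main} Exactly one of these two statements is true:

(a) $A_\la$ is Diophantine reducible for all $\la$ outside a set of length zero;

(b) some Liouville number is a relative exponent of $A_\la$ for all $\la$ outside a set of length zero.
\end{thm}

\begin{thm}\label{crit} If the $n$ Lyapunov exponents of $A_\la$ are distinct for one $\la\in\Lambda$, then $A_\la$ is strictly Diophantine reducible outside a set of length zero.

If $n=2$, then (a) holds as soon as one $A_\la$ is Diophantine reducible.
\end{thm}

A real-analytic family of almost reducible cocycles extends to a complex neighbourhood of any compact parameter interval, and a set of length zero meets $\R$ in a Lebesgue null set. So both theorems apply to real parameters. Alternative (b) cannot be removed, since the family may be constant, equal to one of the non-reducible cocycles of \cite{E1}.

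\Def Let $\omega=(\alpha,1)$ be Diophantine. A discrete cocycle over $\alpha$ is an analytic map $G$ from the torus to $GL(n,\C)$, and $Z$ conjugates it to $Z(\cdot+\alpha)GZ^{-1}$. It is reducible if it is conjugate to a constant $e^B$, and its exponents are then the eigenvalues of $B$. It is almost reducible if, for some $h$, its conjugates by maps $Z^{\pm1}\in\BB_h$ accumulate in $\BB_h$ on an invertible constant.

\begin{thm}\label{discr} Consider an analytic family of almost reducible discrete cocycles, parametrized by a connected open subset of $\C$ or by a real interval. Then either the set of Diophantine reducible parameters or its complement has length zero. It is the complement if one member has distinct Lyapunov exponents, or if $n=2$ and one member is Diophantine reducible.
\end{thm}

Reducibility for almost every parameter was discovered by Eliasson \cite{E1} for Schr\"odinger cocycles close to constants, and extended to compact groups by Krikorian \cite{K}. Eliasson proved almost reducibility near constants in any dimension \cite{E2} (see also \cite{Ch2}) and conjectured full-measure reducibility for generic families. This was established by He and You \cite{HY}; see \cite{WXYZ} for the discrete case. Chavaudret \cite{Ch1} carried the conclusion over to the classical groups, at the price of doubling the period.

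In these works the exponents of the unperturbed constants are assumed to move with the parameter, and the perturbation has to be small compared with this transversality. The global theorems of Avila and Krikorian \cite{AK1,AK2} use monotonicity instead. Without such hypotheses, the closest result we know is that of Xu and Lu \cite{XL}, which gives reducibility for many small parameters when $n=2$.

Theorem \ref{main} needs neither a reference family of constants nor any transversality. It identifies the only possible obstruction to full-measure reducibility: a Liouville exponent which does not move at all. In section \ref{appl} we deduce full-measure reducibility in every linear Lie algebra, and for non-monotone families of subcritical $SL(2,\R)$-cocycles. We also settle the question at the end of \cite{Ch1}, whether the period doubling can be avoided for almost all parameters. It can for $O(n)$, and it cannot for $SL(2,\R)$.

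\bigskip
\noindent\textbf{Sketch of the proof}

\medskip
Take any set $E$ of parameters of positive length. Among the small discs which see enough of $E$, we choose one on which the approximate exponents split into the largest possible number of classes moving with different velocities. Resonances between two classes are then avoided by discarding a small part of $E$. By maximality, each class moves rigidly near $E$, up to a tiny error, at all later scales.

The main step is to spread this rigidity from $E$ to an open set. If two classes can resonate, $E$ lies along the curve where their real parts meet, and the sectors transverse to this curve contain no such resonance. We run a KAM scheme on the union of these sectors. At each step a subharmonic barrier propagates the rigidity from $E$ into the sectors, and this is what allows the next step to be performed on the whole domain.

In the limit we obtain a point of $E$, and two sectors of almost full angle at that point, on which the classes are exactly rigid. Since $E$ was arbitrary, the set of parameters having a given relative exponent has an essential boundary of length zero. Federer's criterion then shows that it has zero or full measure.

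The cancellation of resonances is Eliasson's, and we remove the non-resonant modes in one step as in \cite{HoY}. Sawtooth domains come from the Luzin--Privalov uniqueness theorem, and complex parameter domains avoiding resonances go back to Arnold and Herman \cite{H}.

\bigskip
\noindent\textbf{Notations}

\medskip
$D(\la,r)$ is the open disc, $\|\cdot\|_0$ is the supremum norm on the real torus, and $\Gamma_N=\{\gamma_k:|k|\leq N\}$. Positive constants $c,C$ depend only on $n$ and $\omega$. For a large number $N$ we write $L=\log N$ and $\eta=e^{-L^2}$. A quantity is \emph{moderate} if it is at most $e^{CL^3}$. Eigenvalues are counted with multiplicity. We often use that the eigenvalues of two matrices $B,B'$ of norm at most $M\geq 1$ can be matched with an error at most $CM\|B-B'\|^{1/n}$.

\section{Almost reducibility with a parameter}

\subsection{Preliminary lemmas}

\Def A \emph{chart} of level $N$ and width $h$ on an open set $U\subset\Lambda$ is an identity $Z*A_\la=B+F$, where $Z^{\pm1},F:U\to\BB_h$ and $B:U\to gl(n,\C)$ are holomorphic, $\|B\|\leq e^{L^3}$ and $|F|_h\leq e^{-L^{10}}$. Its \emph{error} is $\sup_U|F|_h$.

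\medskip
By almost reducibility, each parameter has charts of a fixed width and of arbitrarily large level on small neighbourhoods. Levels are always assumed large in terms of $n,\omega,h$. Put $b=20+n$.

\begin{lem}\label{sel} Let $x_1,\dots,x_n\in\C$ be partitioned into classes. There are $N'\in[N^b,N^{b10^{n^2}}]$ and $k_1,\dots,k_n\in\Z^d$ with $|k_a|\leq N'^{1/8}$ such that, for $a,a'$ in the same class and $|k|\leq N'$,
\begin{equation}\label{edge}|x_a-x_{a'}-\gamma_k|<3\eta\ \Longrightarrow\ k=k_a-k_{a'}.\end{equation}
If the inequality never holds with $k\neq0$, then all $k_a$ vanish.\end{lem}

\dem A non-zero $\gamma_k$ with $|k|\leq N^C$ has modulus larger than $6n\eta$. So each ordered pair satisfies the inequality for at most one $k$ with $|k|\leq N^{b10^{n^2}}$, which we call its order. For one of the numbers $N'=N^{b10^l}$, $0\leq l\leq n^2$, no order satisfies $N'^{1/10}<|k|\leq N'$. Join by an edge the pairs of a same class whose order satisfies $|k|\leq N'$. The orders along a simple cycle add up to a vector $k$ with $|\gamma_k|\leq3n\eta$, hence to $0$. Choose a root in each component, and let $k_a$ be the sum of the orders along a path from $a$ to the root. $\Box$

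\begin{lem}\label{kam} Consider a chart of level $N$, width $h$ and error $\eps$ on $U$. Let $N^b\leq N'\leq N^C$ and $|k_a|\leq N'^{1/8}$. Suppose that the eigenvalues $z_a$ of $B(\la)$ can be numbered so that
\begin{equation}\label{nr}|z_a-z_{a'}-\gamma_k|\geq\eta\quad\text{for }|k|\leq N',\ k\neq k_a-k_{a'},\end{equation}
and so that each group $\{z_a:k_a=l\}$ varies continuously with $\la$. Let $\Pi_l$ be the spectral projection on this group, and $\Phi=\sum_le^{-2i\pi\langle l,\theta\rangle}\Pi_l$. Then $U$ carries a chart of level $N'$, width $h'=h-N'^{-1/4}$ and error at most $e^{-\sqrt{N'}}$, with
$$Z'=\Phi(I+Y)Z,\qquad B'=B-\sum_l\gamma_l\Pi_l+G,\qquad |Y|_h,\ \|G\|\leq\eps^{1/2}.$$
\end{lem}

\dem The groups are $\eta$ apart, so the $\Pi_l$ are holomorphic and moderate. Let $\mathcal P$ be the projection of $\BB_h$ which keeps the blocks $\Pi_l\hat F(k)\Pi_{l'}$ with $|k|\leq N'$ and $k\neq l-l'$. On such a block, $\mathcal LY=\partial_\omega Y-[B,Y]$ acts as $\gamma_k-\ad B$. By (\ref{nr}) and Cramer's rule, $\mathcal P$ and $\mathcal L^{-1}\mathcal P$ have moderate norms.

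For $V$ in the range of $\mathcal P$ and $Y=\mathcal L^{-1}V$ we have $(I+Y)*(B+F)=B+R$, where $R=(V+F+YF)(I+Y)^{-1}$. The equation $\mathcal PR=0$ reads
$$V=-\mathcal P\big[F+YF-(V+F+YF)Y(I+Y)^{-1}\big].$$
The right-hand side is a contraction of the ball $|V|_h\leq2\|\mathcal P\|\eps$. Its fixed point is holomorphic in $\la$, and $|Y|_h/\eps$, $|R|_h/\eps$ are moderate.

Now conjugate by $\Phi$. The modes $|k|\leq N'$ of $R$ become the constant $G=\sum_{l,l'}\Pi_l\hat R(l-l')\Pi_{l'}$. The other modes give a term of $\BB_{h'}$-norm at most $\exp(CL^3+2N'^{1/8}-N'^{3/4})$. Finally $\|\Pi_l\|\leq C(e^{L^3}/\eta)^n$ and $\log N'\geq bL$, so $\|B'\|\leq e^{(\log N')^3}$. $\Box$

\begin{lem}\label{lyap} In a chart of error $\eps$, the ordered Lyapunov exponents of $A_\la$ are within $\eps^c$ of the ordered real parts of the eigenvalues of $B(\la)$.\end{lem}

\dem Triangularize $B$ unitarily and rescale the basis. This makes $B+F$ equal to a constant diagonal matrix plus a term of size $\delta\leq Ce^{L^3}\eps^{1/(n+1)}$. Let $t$ be at distance at least $C\delta$ from the real parts of the diagonal, and split $v=v_++v_-$ according to their position relative to $t$. The form $|v_+|^2-|v_-|^2$ has derivative at least $\delta|v|^2$ along the solutions of the system shifted by $-t$. So this system has an exponential dichotomy, of the same index as its diagonal part. $\Box$

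\subsection{Schemes}

A \emph{scheme} is a sequence of charts, on decreasing domains, each obtained from the previous one by lemma \ref{kam}. If the first width is $h$, all widths exceed $h/2$. At a parameter lying in all the domains we have $N_{j+1}\leq N_j^C$ and, for large $j$,
\begin{equation}\label{bounds}|Z_j^{\pm1}|_{h/2}\leq e^{N_j^{1/4}},\qquad\|Z_j^{\pm1}\|_0,\ \|B_j\|\leq e^{L_j^4},\qquad|F_j|_{h/2}\leq e^{-\sqrt{N_j}}.\end{equation}
If all the $k_a$ vanish from some step on, then $Z_j^{\pm1}$ and $B_j$ converge, and the cocycle is reducible to $\lim B_j$.

\begin{lem}\label{disc} A chart near $\la_*$ starts a scheme whose $j$-th chart is defined on $D(\la_*,e^{-L_j^5})$ for all large $j$. If the Lyapunov exponents of $A_{\la_*}$ are distinct, then $A_\la$ is strictly Diophantine reducible for all $\la$ near $\la_*$.\end{lem}

\dem Apply lemma \ref{sel} to the eigenvalues of $B(\la_*)$, taken as one class. If the radius of the disc is divided by $e^{L^4}$, the eigenvalues move by less than $\eta$ on it, by Schwarz's lemma. So (\ref{nr}) holds, and we can iterate.

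If the Lyapunov exponents are distinct, take a chart of large level on a small disc. By lemma \ref{lyap}, the real parts of the eigenvalues are uniformly separated there. Hence (\ref{nr}) holds on this same disc with all $k_a=0$, at every step. $\Box$

\medskip
In particular, a cocycle having a chart is almost reducible, which justifies the remark in the introduction. Lemmas \ref{lyap} and \ref{disc} also show that the Lyapunov exponents are continuous in $\la$.

\subsection{Relative exponents}

\begin{lem}\label{rel} Suppose that $Z_j*A=B_j+F_j$ satisfy (\ref{bounds}), with $N_j\to\infty$ and $N_{j+1}\leq N_j^C$. Then $z$ is a relative exponent of $A$ if and only if, for some $c'>0$ and all large $j$,
$$\dist\big(z,\ \mathrm{spec}(\ad B_j)+\Gamma_{2N_j}\big)\leq\exp(-N_j^{c'}).$$\end{lem}

\dem The map $Y\mapsto Z_jYZ_j^{-1}$ intertwines $\partial_\omega-\ad A$ with $\partial_\omega-\ad(B_j+F_j)$, and it changes $\|\cdot\|_0$ by a factor at most $e^{2L_j^4}$.

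Suppose that $z$ is within $\exp(-N_j^{c'})$ of $\chi-\gamma_k$, where $[B_j,\xi]=\chi\xi$ and $|k|\leq2N_j$. Truncate $e^{2i\pi\langle k,\theta\rangle}Z_j^{-1}\xi Z_j$ at degree $N_j^2$. The result is an admissible $Y$ for all $N\in[N_j^2,N_{j+1}^2]$, with a smaller exponent $c$.

Conversely, let $Y$ be admissible for $N=N_j$, with $\|Y\|_0=1$. The modes $|k|>2N_j$ of $Z_jYZ_j^{-1}$ are exponentially small in $N_j$. So some Fourier coefficient $\xi$ with $|k|\leq2N_j$ has norm at least $e^{-3L_j^4}$. It satisfies $\|(\gamma_k-\ad B_j+z)\xi\|\leq\exp(-N_j^{c''})$ for some $c''>0$, and the claim follows. $\Box$

\begin{lem}\label{excl} A Diophantine reducible cocycle has no Liouville relative exponent.\end{lem}

\dem Let $z$ be a relative exponent. By lemma \ref{rel}, for every large $N$ we have $|z-\chi_N-\gamma_{k_N}|\leq e^{-N^{c'}}$, where $\chi_N$ is a difference of exponents and $|k_N|\leq2N$. If $\chi_N$ is Diophantine for all large $N$, so is $z$. Otherwise $\chi_N$ is resonant for some arbitrarily large $N$. Then $\chi_{N+1}+\gamma_{k_{N+1}}$ is within $2e^{-N^{c'}}$ of $\chi_N+\gamma_{k_N}\in\Gamma_{3N}$, and the Diophantine conditions force these two numbers to be equal. By induction, $z\in\Gamma$. $\Box$

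\section{Classes of exponents}

In this section $\mu$ is a \emph{Frostman measure}, that is, a non-zero finite measure with $\mu(D(\la,r))\leq r$ for all $\la$ and $r$. We call $\mu(X)$ the mass of $X$. A covering by small discs shows that a set $X$ of diameter at most $2$ contains, for each $t\leq1$, a point $\la$ such that
\begin{equation}\label{pig}\mu(D(\la,t))\geq c\,\mu(X)\,t^2.\end{equation}

\subsection{Large and small holomorphic functions}

\begin{lem}\label{dich} Given integers $l,q\geq1$, there is $b_0$ such that the following holds for large $S$. Let $f_1,\dots,f_l$ be holomorphic and bounded by $e^S$ on $D(\la,r)$, where $r\leq1$ and $m=\mu(D(\la,r/2))\geq e^{-S}$. Then there are $T\in[S^3,S^{b_0}]$ and $\la_1\in D(\la,r/2)$ such that, with $r_1=m/T$:

(i) $\mu(D(\la_1,r_1/4))\geq r_1^3$;

(ii) on $D(\la_1,r_1)$, each $|f_i|$ is either everywhere at least $e^{-T}$ or everywhere at most $e^{-T^q}$.\end{lem}

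\dem For one of the numbers $S'=S^{(3q)^e}$, $0\leq e\leq l$, no supremum of an $|f_i|$ on $D(\la,2r/3)$ lies strictly between $e^{-S'^{3q}}$ and $e^{-S'}$. Let $T=S'^3$. Note that $r_1\leq r/2T$.

Consider an $f_i$ whose supremum is at least $e^{-S'}$. By Jensen's formula it has at most $CS'$ zeros in $D(\la,3r/4)$. Factor them out and apply Harnack's inequality. At the points of $D(\la,2r/3)$ lying at distance at least $r_1$ from the zeros, this gives $\log|f_i|\geq-CS'\log(r/r_1)\geq-T$. The discs of radius $2r_1$ around all these zeros have total mass at most $ClS'r_1\leq m/2$. Apply (\ref{pig}) to their complement in $D(\la,r/2)$ to find $\la_1$. $\Box$

\subsection{Boxes}

Suppose that the spectrum of $B(\la)$ is partitioned into $p$ disjoint \emph{classes} which vary continuously with $\la$. Let $w_i(\la)$ be the mean of the $i$-th class, and let
$$\varphi_{i,e}(\la)=\sum_{z\text{ in class }i}(z-w_i(\la))^e,\qquad2\leq e\leq n .$$
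These functions are holomorphic. A class moves by translation exactly when its $\varphi_{i,e}$ are constant. Below, $\varphi$ stands for any of the $\varphi_{i,e}$.

\Def A \emph{$p$-box} of size $T$ and width $h$ is a disc $D(\la_0,\rho)$, with $\rho=e^{-T^2}$ and $\mu(D(\la_0,\rho/100))\geq\rho^3$, which carries a holomorphic conjugacy $Z*A_\la=B+F$ and a partition of the spectrum of $B$ into $p$ classes. The classes must be $e^{-T}$ apart, and for some constants $c_{il}$, $i\neq l$, we require
$$\|B\|,\ |w_i'|\leq e^T,\qquad|F|_h,\ |\varphi'|\leq e^{-T^{30}},$$
$$|w_i'-w_l'-c_{il}|\leq e^{-T}|c_{il}|,\qquad|c_{il}|\geq e^{-2T}.$$

\begin{lem}\label{res} There is $b_1=b_1(n)\geq 1$ such that the following holds for large $S$. Let $Z*A_\la=B+F$ holomorphically on $D(\la_*,r)$, $r\leq1$, with $\|B\|\leq e^S$, $|F|_h\leq e^{-S^{b_1}}$ and $m=\mu(D(\la_*,r/2))\geq e^{-S}$. Then $D(\la_*,3r/4)$ contains a box of width $h$ and size at least $S$, for the same conjugacy.

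Suppose moreover that the spectrum on $D(\la_*,r)$ is already partitioned into classes which are $e^{-S}$ apart. Suppose that the $i$-th class lies within $\delta$ of $u_i(\la)+X_i$, where $X_i$ is a fixed set of at most $n$ points and the $u_i$ are holomorphic, with
$$|u_i'-u_l'|\geq\delta_0\geq e^{-S}\quad(i\neq l),\qquad\delta\leq\delta_0\,m\,S^{-b_1}.$$
Then the classes of the box refine this partition.\end{lem}

\dem 1. We first separate the eigenvalues $z_a$ into clusters. For $J\subset\{1,\dots,n\}$ let $\Delta_J=\prod(z_a-z_{a'})$, the product being over $a\neq a'$ in $J$, and let $d_k=\max_{|J|=k}|\Delta_J|$. The elementary symmetric functions $f_{k,e}$ of the $\Delta_J$ with $|J|=k$ are holomorphic, and $d_k$ is comparable to $\max_e|f_{k,e}|^{1/e}$.

Apply lemma \ref{dich} to the $f_{k,e}$, with $CS$ in place of $S$ and an exponent $q_1$ to be chosen. We get $T_1$ and a disc $D(\la_1,r_1)$ on which each $d_k$ is either everywhere at least $ce^{-T_1}$ or everywhere at most $C\exp(-cT_1^{q_1})$. Let $k$ be the largest index of the first kind; note that $d_1=1$.

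At each point of this disc, a set $J$ realizing $d_k$ consists of eigenvalues which are $e^{-T_1}$ apart. Any other eigenvalue is within $\exp(-T_1^{q_1-1})$ of one of them, since $d_{k+1}$ is small. So the spectrum consists of $k$ tiny, well separated clusters. Their means $v_1,\dots,v_k$ are holomorphic on $D(\la_1,r_1)$.

\medskip
2. We now group the clusters by velocity. Apply lemma \ref{dich} on $D(\la_1,r_1/2)$ to the functions $v_a'-v_{a'}'$, with $T_1$ in place of $S$ and $q=31$. We get $T\in[T_1^3,T_1^{b_0}]$ and a disc $D(\la_2,r_2)$ with $r_2\geq e^{-T_1}$. This $b_0$ can be taken to depend only on $n$. We choose $q_1=31b_0+2$, so that the clusters have diameter at most $e^{-T^{31}}$.

Put two clusters in the same class when $|v_a'-v_{a'}'|\leq e^{-T^{31}}$ on $D(\la_2,r_2)$. This is an equivalence relation, because the other differences are at least $e^{-T}$. Each $\varphi$ is then within $e^{CS-T^{31}}$ of a constant on this disc.

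By (\ref{pig}) there is $\la_0\in D(\la_2,r_2/4)$ with $\mu(D(\la_0,\rho/100))\geq\rho^3$, where $\rho=e^{-T^2}$. On $D(\la_0,\rho)$, Cauchy's estimates give $|\varphi'|\leq e^{-T^{30}}$ and $|w_i'|\leq e^T$, and show that $w_i'$ varies by less than $e^{-4T}$. We have obtained a box, with $c_{il}=(w_i'-w_l')(\la_0)$, provided that $b_1$ is so large that $T^{30}\leq S^{b_1}$.

\medskip
3. Under the additional hypothesis, each cluster lies in one of the given classes, say the $i$-th. On the connected set $D(\la_1,r_1)$, the function $v_a-u_i$ stays within $\delta+e^{-T^{31}}$ of $X_i$. So its oscillation is at most $2n(\delta+e^{-T^{31}})$. Since $r_1=m/T_1$, Cauchy's estimate gives $|v_a'-u_i'|\leq\delta_0/4$ on $D(\la_1,r_1/2)$. Clusters from different given classes therefore have velocities at least $\delta_0/2$ apart, and they were not grouped together. $\Box$

\section{Unique continuation}

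\subsection{Propagation of smallness into sectors}

Fix $0<s\leq1/10$ and $0<\rho<1$. For $\sigma\in[1/4,1/2]$ and a compact set $E$, define a double sector and a sawtooth domain by
$$V(\sigma)=\{\zeta:0<|\zeta|<(1-\sigma)\rho,\ |\Im\zeta|>|\zeta|\sin(\sigma s)\},$$
$$\Omega(E,\sigma,t)=\bigcup_{\la\in E}\big((\la+V(\sigma))\cup D(\la,t)\big).$$

\begin{lem}\label{barrier} Let $\mu$ be a Frostman measure, and let $1/4\leq\sigma<\sigma+\vartheta\leq1/2$ and $r\leq s\vartheta/10$. Let $f$ be holomorphic on $\Omega(E,\sigma,2r)$, with $|f|\leq1$, and suppose that $|f|\leq e^{-Q}$ within distance $r$ of $E$. Let $\la\in E$ satisfy
\begin{equation}\label{dens}\mu(E\cap\bar D(\la,t))\geq\nu t\quad\text{for all }t\in[r^2,\rho],\end{equation}
where $\nu\leq1$. Then $\log|f|\leq-cs^3\vartheta^3\nu r^sQ$ on $\la+V(\sigma+\vartheta)$.\end{lem}

\dem By symmetry it is enough to treat the upper sector. Let $\beta=\pi/(\pi-2\sigma s)$, so that $s/7\leq\beta-1\leq s$, and let $R=(1-\sigma)\rho$. On the upper half of $V(\sigma)$ put
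$$K(\zeta)=\big(|\zeta|^{-\beta}-R^{-2\beta}|\zeta|^\beta\big)\cos\big(\beta\arg(-i\zeta)\big),$$
and put $K=0$ elsewhere. The function $K$ is positive and harmonic in the sector, and vanishes on its boundary away from $0$. So it is continuous and subharmonic on $\C\setminus\{0\}$. Let
$$v(z)=r^{\beta-1}\int_EK(z-\la')\,d\mu(\la').$$
Where $\dist(z,E)\geq r$, the Frostman bound gives
$$v(z)\leq r^{\beta-1}\beta\int_r^\infty t^{-\beta}dt\leq C/s .$$
The open set $\{v>0,\ \dist(\cdot,E)>r\}$ lies in the domain of $f$. On it, $\log|f|+csQv$ is subharmonic, with non-positive upper limits at the boundary. Hence $\log|f|\leq-csQv$ there.

Let $z=\la+\zeta$ with $\zeta$ in the upper half of $V(\sigma+\vartheta)$. We may assume that $\dist(z,E)>r$, so $|\zeta|>r$. Let $t=s\vartheta|\zeta|/10$. For $|\la'-\la|\leq t$ we have $K(z-\la')\geq cs\vartheta^2|\zeta|^{-\beta}$. By (\ref{dens}),
$$v(z)\geq c\nu s^2\vartheta^3(r/|\zeta|)^{\beta-1}\geq c\nu s^2\vartheta^3r^s.\quad\Box$$

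\subsection{The local statement}

\begin{prop}\label{loc} Let $E\subset\Lambda$ be a Borel set of positive length, and let $s>0$. There are a point $\la_\infty\in E$ and an open set $W\subset\Lambda$, of density at least $1-s$ at $\la_\infty$, with the following properties, where $W^+=W\cup\{\la_\infty\}$.
\begin{enumerate}
\item Each $z\in\C$ is a relative exponent of $A_\la$ either for all $\la\in W^+$, or only for a subset of $W$ of area zero.
\item Either some Liouville number is a relative exponent on all of $W^+$, or $A_\la$ is Diophantine reducible on all of $W^+$. In the latter case, the number of resonant differences of exponents is constant on $W^+$.
\end{enumerate}\end{prop}

\dem Let $c_0=1/(2b_1)$. We may assume that $s\leq c_0/(10(d+4))$.

\medskip\noindent\emph{Choice of a box.} Passing to a subset of positive length, we can assume that for some $g>0$ any two Lyapunov exponents of $A_\la$, $\la\in E$, are either equal or $g$ apart. By Frostman's lemma \cite[Theorem 8.8]{M} we can also assume that $E$ is compact and carries a Frostman measure $\mu$.

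By (\ref{pig}) and the Borel--Cantelli lemma, $\mu$-almost every $\la_*$ satisfies $\mu(D(\la_*,t))\geq t^3$ for all small $t$. Apply lemma \ref{res}, with $S=N^{c_0}$, to the charts given by lemma \ref{disc} at such a point. This produces boxes of a fixed width and of arbitrarily large size.

Let $p$ be the largest integer such that, for some $h>0$, there are $p$-boxes of width $h$ and arbitrarily large size. Fix such a box, of size $T$ large in terms of $h,s,g$. We take $T$ so large that
\begin{equation}\label{max}\text{no box of width $h/2$ and size at least $T$ has more than $p$ classes.}\end{equation}
Translate its centre to $0$, and let $E_0=E\cap\bar D(0,\rho/100)$. Since $\mu(E_0)\geq\rho^3$, the set $E_0$ contains two points at distance at least $\rho^3/2$. After a rotation of the parameter plane, they lie on a horizontal line.

The box is a chart of level $N_0=e^{T^3}$. Number the eigenvalues $x_1,\dots,x_n$ of $B(i\rho/4)$. The eigenvalues vary by $o(1)$ across the box as $T\to\infty$. So, by lemma \ref{lyap} at a point of $E_0$, each $|\Re(x_a-x_{a'})|$ is either below $g/10$ or above $9g/10$. In the first case we call the pair $(a,a')$ \emph{neutral}. There are two cases.

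\medskip
Case 1: no neutral pair involves two different classes. We then redefine $\Omega(\cdot,\sigma,\cdot)$ to be the disc $D(0,(1-\sigma)\rho)$.

Case 2: some neutral pair involves two different classes. We keep the sawtooth domains.

\medskip\noindent\emph{The induction hypothesis.} We shall construct a scheme, of levels $N_j$, together with decreasing compact sets $E_j$. Put
$$r_j=N_j^{-d-4},\qquad\eps_0=e^{-L_0^{10}},\qquad\eps_j=\exp(-N_j^{c_0/2})\quad(j\geq1),$$
$$\sigma_0=1/4,\qquad\sigma_{j+1}=\sigma_j+2/L_{j+1}<1/2,\qquad\Omega_j=\Omega(E_j,\sigma_j,r_j).$$
The $j$-th chart will be defined on $\Omega_j$ and have error at most $\eps_j$. Its spectrum will be partitioned into $p$ classes, $r_j/2$ apart, with
\begin{equation}\label{hyp}|\varphi'|\leq\eps_j,\qquad|w_i'|\leq2e^T,\qquad|w_i'-w_l'-c_{il}|\leq2e^{-T}|c_{il}|\quad\text{on }\Omega_j .\end{equation}
This holds for $j=0$. At step $j$, a quantity is called \emph{negligible} if it is $O(\eps_j^c)$. Negligible quantities remain so after multiplication by moderate ones, and are much smaller than $\eta$ and than any fixed power of $1/N_{j+1}$.

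Assume that step $j$ has been reached. Each point of $\Omega_j$ is joined to $i\rho/4$ by a path in $\Omega_j$ of length at most $2\rho$. Let $x_a$ be the eigenvalues of $B_j(i\rho/4)$, and subtract a constant from each $w_i$ so that it vanishes at this point. Write $i(a)$ for the class of $x_a$. By (\ref{hyp}) and Newton's identities, the eigenvalues of $B_j(\la)$ are
\begin{equation}\label{rigid}z_a(\la)=x_a+w_{i(a)}(\la)+\text{negligible},\qquad\la\in\Omega_j .\end{equation}
As we shall see, the labels $a$ carry over from each step to the next, and the $\Re x_a$ change only negligibly. Hence a pair which is not neutral satisfies $|\Re(z_a-z_{a'})|\geq g/2$ on $\Omega_j$. For a neutral pair, $\Re(z_a-z_{a'})$ is negligible on $E_j$, by lemma \ref{lyap}.

\medskip\noindent\emph{The geometry in case 2.} Let $\la\in E_j$, and let $\la'$ belong to $E_j$ or to $\la+V(\sigma_j)$. These two points are joined in $\Omega_j$ by a path of length at most $5|\la-\la'|$; if $\la'\in E_j$, go through $\la+2i|\la-\la'|$. So (\ref{hyp}) gives
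\begin{equation}\label{lip}(w_i-w_l)(\la')-(w_i-w_l)(\la)=c_{il}(\la'-\la)(1+O(e^{-T})).\end{equation}
Suppose that a neutral pair involves the classes $i\neq l$. Then the left-hand side has negligible real part when $\la'\in E_j$. The two horizontally aligned points of $E_0$ show that $\Re c_{il}=O(e^{-T}|c_{il}|)$. It follows that
\begin{equation}\label{graph}|\Im(\la-\la')|\leq|\Re(\la-\la')|+\text{negligible},\qquad\la,\la'\in E_j,\end{equation}
and that every neutral pair involving two classes satisfies
\begin{equation}\label{cone}|\Re(z_a-z_{a'})(\la+\zeta)|\geq\tfrac s8e^{-2T}|\zeta|-\text{negligible},\qquad\la\in E_j,\ \zeta\in V(\sigma_j).\end{equation}

\medskip\noindent\emph{Inductive step, first part: the next chart.} Apply lemma \ref{sel} to the $x_a$ and their classes. This gives the $k_a$ and the next level, which we denote by $N=N_{j+1}$. Write $L=\log N$, $r=r_{j+1}$ and $\vartheta=1/L$.

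In case 1, let $E'=E_j$. In case 2, obtain $E'$ by removing from $E_j$ the points where
$$|x_a-x_{a'}+w_{i(a)}-w_{i(a')}-\gamma_k|<N^{-d-2}$$
for some $|k|\leq N$ and some $a,a'$ in different classes. By (\ref{lip}), each of these $O(N^d)$ conditions defines a subset of $E_j$ of diameter $O(e^{2T}N^{-d-2})$. So the mass removed is at most $1/N$.

We claim that, on $\Omega'=\Omega(E',\sigma_j,4r)$,
\begin{equation}\label{inter}|z_a-z_{a'}-\gamma_k|\geq r\qquad\text{for }|k|\leq N,\ i(a)\neq i(a').\end{equation}
This is clear for pairs which are not neutral, so consider a neutral pair and a point $\la+\zeta$ with $\la\in E'$. If $|\zeta|\leq N^{-d-3}$, use the definition of $E'$ and the bound on $w_i'$. Otherwise use (\ref{cone}).

Inside a class, (\ref{nr}) follows from (\ref{edge}) and (\ref{rigid}). So lemma \ref{kam} gives a chart of level $N$ and error at most $e^{-\sqrt N}$ on $\Omega'$. Its eigenvalues are $z_a-\gamma_{k_a}$ up to negligible errors. By (\ref{inter}) they again form $p$ classes, $r/2$ apart, and
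\begin{equation}\label{track}x_a^{(j+1)}=x_a^{(j)}-\gamma_{k_a}+\text{negligible},\qquad w_i^{(j+1)}=w_i^{(j)}+\text{negligible}.\end{equation}
On $\Omega(E',\sigma_j+\vartheta,7r/2)$, Cauchy's estimates show that the new functions $\varphi'$ are moderate and that the $w_i'$ have changed negligibly. These changes add up, over all steps, to less than $e^{-3T}/2$. Hence the last two inequalities of (\ref{hyp}) persist. It remains to prove the first one.

\medskip\noindent\emph{Second part: rigidity near $E'$.} Let $S=N^{c_0}$. We claim that the new functions $\varphi$ satisfy
\begin{equation}\label{flat}|\varphi'|\leq e^{-2S}\ \text{ on }\bar D(\la,r),\qquad\text{if }\la\in E'\text{ and }\mu(D(\la,2r))\geq r^3 .\end{equation}
Apply lemma \ref{res} to the new chart on $D(\la,4r)$. Its additional hypothesis holds with $u_i=w_i^{(j)}$, $\delta_0=e^{-2T}/2$ and $\delta$ negligible. We obtain a box inside $D(\la,3r)$, of size $T'\geq S\geq T$, whose classes refine our $p$ classes. By (\ref{max}), the two partitions coincide.

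Thus $|\varphi'|\leq e^{-T'^{30}}$ on a disc of radius $e^{-T'^2}$ inside $D(\la,3r)$, while $\varphi'$ is moderate on $D(\la,7r/2)$. The two-constants theorem gives $\log|\varphi'|\leq CL^3-cT'^{28}$ on $\bar D(\la,r)$, and this proves (\ref{flat}).

\medskip\noindent\emph{Third part: propagation.} In case 1, let $E_{j+1}=E_0$. By (\ref{pig}), some $\la\in E_0$ satisfies the hypothesis of (\ref{flat}). In $D(0,(1-\sigma_j-\vartheta)\rho)$, the disc $\bar D(\la,r)$ has harmonic measure at least $c\vartheta/L$ from any point of $\Omega_{j+1}$. So $\log|\varphi'|\leq CL^3-cS/L^2$ on $\Omega_{j+1}$, as required.

In case 2, let $\nu=N^{-c_0/10}$. For a compact set $X\subset E_j$, let $X^*$ be the compact set of points of $X$ satisfying (\ref{dens}) with $X$ in place of $E$. By (\ref{graph}), for each $t\in[r^2/2,\rho]$ the set $X$ is covered by $C/t$ discs of radius $t/2$. So the points $\la\in X$ with $\mu(X\cap\bar D(\la,t))<2\nu t$ have mass at most $C\nu$. Summing over dyadic $t$, we get $\mu(X\setminus X^*)\leq C\nu L$.

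Put $E''=(E')^*$ and $E_{j+1}=(E'')^*$. Then (\ref{flat}) applies at every point of $E''$. Apply lemma \ref{barrier} on $\Omega(E'',\sigma_j+\vartheta,2r)$ to $f=e^{-CL^3}\varphi'$, with $Q=S$. By our choice of $s$, this gives
$$\log|\varphi'|\leq CL^3-cs^3L^{-3}N^{4c_0/5}\leq\log\eps_{j+1}\quad\text{on }\Omega_{j+1}.$$
The induction is complete.

\medskip\noindent\emph{Passing to the limit.} The total mass removed is at most $\sum_{j\geq1}CL_jN_j^{-c_0/10}$. This is less than $\rho^3=e^{-3T^2}$, because $N_1\geq e^{T^3}$. So there is a point $\la_\infty\in\bigcap_jE_j$. Let $W=D(0,\rho/2)$ in case 1, and $W=\la_\infty+V(1/2)$ in case 2. All the charts are defined on $W^+$.

\medskip
1. Let $z\in\C$. Suppose first that, for some $c'>0$ and all large $j$, the number $z$ is within $\exp(-N_j^{c'})$ of $x_a^{(j)}-x_{a'}^{(j)}+\Gamma_{2N_j}$ for a pair with $i(a)=i(a')$. By (\ref{rigid}) and lemma \ref{rel}, $z$ is then a relative exponent on all of $W^+$.

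Suppose now that this fails, and that $z$ is a relative exponent at some $\la\in W$. Then, for some $c'>0$ and infinitely many $j$, there are $a,a'$ in different classes and $|k|\leq2N_j$ with
$$|x_a^{(j)}-x_{a'}^{(j)}+w^{(j)}_{i(a)}(\la)-w^{(j)}_{i(a')}(\la)+\gamma_k-z|\leq\exp(-N_j^{c'}).$$
The set $W$ is a union of at most two convex sets, on which $w_i-w_l$ is bi-Lipschitz uniformly in $j$. So the areas defined by these inequalities are summable in $j$, and such $\la$ form a set of area zero.

\medskip
2. Let $m_a^{(j)}$ be the sum of the vectors $k_a$ used before step $j$, so that $|m_a^{(j)}|\leq N_j$. By (\ref{track}) there are numbers $y_a$ with
$$x_a^{(j)}=y_a-\gamma_{m_a^{(j)}}+\text{negligible}.$$
By part 1, every difference $y_a-y_{a'}$ inside a class is a relative exponent on all of $W^+$. If one of them is Liouville, we are done. Assume that none is.

For large $j$, the inequality in (\ref{edge}) cannot hold when $y_a-y_{a'}$ is Diophantine. When $y_a-y_{a'}=\gamma_l$, it holds exactly for $k=l-m_a^{(j)}+m_{a'}^{(j)}$. Then (\ref{edge}) gives $m_a^{(j+1)}-m_{a'}^{(j+1)}=l$, so that at the next step it holds only for $k=0$. Hence all the $k_a$ vanish from some step on, and $A_\la$ is reducible on $W^+$.

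Inside a class, the differences of exponents are equal to $y_a-y_{a'}$ modulo $\Gamma$. Between two classes, (\ref{inter}) shows that they are at distance at least $r_{j+1}/2$ from $\Gamma_{N_{j+1}}$ for all large $j$. As $N_{j+1}\leq N_j^C$, they are Diophantine. $\Box$

\subsection{Main result}

The \emph{essential boundary} of a Borel set $X\subset\Lambda$ is the set of points of $\Lambda$ at which both $X$ and its complement have positive upper density. We use the following consequence of Federer's criterion and of the structure theorem for sets of finite perimeter \cite[4.5.6 and 4.5.11]{F}: if the essential boundary has length zero, then $X$ or $\Lambda\setminus X$ has area zero.

Let $\mathcal S_z$ be the set of parameters having $z$ as a relative exponent. Let $\mathcal R$ and $\mathcal R_0$ be the sets of Diophantine reducible and strictly Diophantine reducible parameters. All of these are Borel sets. Indeed, for fixed $c$ and $N$ the condition defining $\mathcal S_z$ is closed, while $\mathcal R$ and $\mathcal R_0$ are countable unions of compact sets by Montel's theorem.

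\begin{lem}\label{01} Let $X$ be $\mathcal R_0$ or one of the sets $\mathcal S_z$. Then either $X$ has area zero, or $\Lambda\setminus X$ has length zero.\end{lem}

\dem In the situation of proposition \ref{loc}, either $W^+\subset X$ or $X\cap W$ has area zero. For $\mathcal S_z$ this is part 1. For $\mathcal R_0$ it follows from part 2 and lemma \ref{excl}.

Let $E$ be the Borel set where both $X$ and its complement have upper density greater than $s$. If $E$ had positive length, proposition \ref{loc} would give a point of $E$ where one of these two upper densities is at most $s$. So $E$ has length zero for every $s>0$, and $X$ has zero or full area.

Suppose that $X$ has full area and that $E=\Lambda\setminus X$ has positive length. Proposition \ref{loc} gives $\la_\infty\in E$ with $W^+\subset X$, which is absurd. $\Box$

\medskip
\noindent\textbf{Proof of theorem \ref{main}: } By lemma \ref{excl}, (a) and (b) are incompatible. If (a) fails, apply proposition \ref{loc} to $E=\Lambda\setminus\mathcal R$. Since $\la_\infty\notin\mathcal R$, there is a Liouville number $z$ with $W\subset\mathcal S_z$. Lemma \ref{01} then gives (b). $\Box$

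\medskip
\noindent\textbf{Proof of theorem \ref{crit}: } If one parameter has distinct Lyapunov exponents, $\mathcal R_0$ contains a disc by lemma \ref{disc}, and lemma \ref{01} applies.

Let $n=2$ and $\la_*\in\mathcal R$. We may assume that the two Lyapunov exponents coincide on all of $\Lambda$. After a conjugacy, $A_{\la_*}$ is a constant $B_*$ whose eigenvalues differ by a number $z_*$ which is zero or Diophantine. This gives a chart of arbitrarily large level on a small disc centred at $\la_*$, with $B=B_*$ and $F(\la_*)=0$.

We iterate lemma \ref{kam} with $k_1=k_2=0$. This preserves the identities $B_j(\la_*)=B_*$ and $F_j(\la_*)=0$. Let $\eps$ be the error at step $j$. By lemma \ref{lyap}, the holomorphic function $(z_1-z_2)^2$ has imaginary part $O(\eps^c)$. By the Borel--Carath\'eodory inequality, it is within $O(\eps^c)$ of $z_*^2$ once the radius has been multiplied by $1-1/L_j$. Hence (\ref{nr}) holds and the iteration continues. It converges on a disc, on which the exponents differ by $\pm z_*$. So $\mathcal R$ contains a disc, and (b) is impossible. $\Box$

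\section{Discrete cocycles}

We reduce theorem \ref{discr} to the continuous case by means of the local embedding of You and Zhou \cite{YZ}. We recall its proof, since we need holomorphic dependence. Let $\omega=(\alpha,1)$. For a cocycle $A$ over $\omega$, let $P(A)(\theta)=X^1(\theta,0)$ be its Poincar\'e map.

\begin{lem}\label{emb} Given $h$ and a constant $B$, there are $h'>0$ and a holomorphic map $G\mapsto A$, from a neighbourhood of $e^B$ in $\BB_h$ to $\BB_{h'}$, which sends $e^B$ to $B$ and satisfies $P(A)=G$.\end{lem}

\dem Use the norm $\sum_{k,m}\|\hat A(k,m)\|e^{h|k|+|m+\langle k,\alpha\rangle|}$, which dominates $|A|_{h'}$ for small $h'$. The Dyson series shows that $P$ is holomorphic from this space to $\BB_h$. Its derivative at $B$ is
$$F\mapsto e^B\int_0^1e^{-tB}F(\theta+t\alpha,t)e^{tB}dt .$$
For each $k$ and each eigenvalue $\chi$ of $\ad B$, choose $m$ with $|2\pi(m+\langle k,\alpha\rangle)-\Im\chi|\leq\pi$. The function $(e^x-1)/x$ has no zero in $|\Im x|\leq\pi$. So, on the generalized eigenspace of $\chi$, the mode $(k,m)$ is sent to the mode $k$ by a map whose inverse is bounded uniformly in $k$. The derivative thus has a bounded right inverse, and the implicit function theorem applies. $\Box$

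\medskip
\noindent\textbf{Proof of theorem \ref{discr}: } On a small complex disc around any parameter, one conjugacy brings the whole family as close to a constant as we wish. By lemma \ref{emb}, it then consists of the Poincar\'e maps of a holomorphic family of almost reducible continuous cocycles.

A cocycle and its Poincar\'e map have the same Lyapunov exponents. They are also reducible simultaneously, with the same exponents. One direction is by restriction. For the other, if $Z$ conjugates $P(A)$ to $e^B$, then $\tilde Z(\theta+t\alpha,t)=e^{tB}Z(\theta)X^t(\theta,0)^{-1}$ is analytic and periodic, and conjugates $A$ to $B$ (compare \cite[section 3.1]{Ch1}).

So theorems \ref{main} and \ref{crit} give the conclusion on each disc. Two overlapping discs must satisfy the same alternative, and the parameter set is connected. $\Box$

\section{Applications}\label{appl}

\subsection{Full-measure reducibility in any linear Lie algebra}

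Let $\mathcal G\subset gl(n,\C)$ be a complex Lie algebra, for instance the complexified Lie algebra of a linear Lie group.

\Def $B_*\in\mathcal G$ is \emph{generic} if it is regular, and if the distinct weights on $\C^n$ of the Cartan subalgebra $\mathcal H\ni B_*$ take values at $B_*$ with distinct real parts.

\begin{cor}\label{lie} Let $B:\Lambda\to\mathcal G$ be bounded and holomorphic, with $B(\la_*)$ generic for one $\la_*$. Given $h$, there is $\eps>0$ such that, for every holomorphic family of $\mathcal G$-valued maps with $|F_\la|_h<\eps$, the cocycle $B(\la)+F_\la$ is reducible outside a set of length zero.\end{cor}

\dem The family is almost reducible. Let $\mathcal M$ be the sum of the non-zero root spaces of $\mathcal H$. Roots are differences of weights, so the eigenvalues of $\ad B(\la_*)$ on $\mathcal M$ have non-zero real parts. Therefore $\partial_\omega-\ad B(\la_*)$ is invertible on $\mathcal M$-valued functions. For $\la$ near $\la_*$, the implicit function theorem gives an $\mathcal M$-valued $Y$ such that $e^Y$ conjugates the cocycle to an $\mathcal H$-valued one, close to $B(\la_*)$.

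On each weight space, this cocycle is triangular with a scalar diagonal. It is reduced by solving finitely many cohomological equations. Its exponents are the means of the weights, so their differences are zero or have non-zero real part. Thus $\mathcal R$ contains a disc, and (a) holds. $\Box$

\medskip
For $\mathcal G=gl(n,\C)$, the non-degeneracy condition of \cite{HY} prevents any difference of eigenvalues of $B(\la)$ from being an imaginary constant. If $B$ is analytic, some complex parameter near the real interval is then generic, and we recover the theorem of He and You. The families $\la B_0+F$ considered in \cite{K} are now covered in any linear Lie algebra, provided that $B_0$ is regular and separates the weights.

The conjugacies here take values in $GL(n,\C)$. If the cocycle takes values in $GL(n,\R)$, $SL(n,\R)$, $Sp(n,\R)$ or $O(n)$, then by \cite[theorems 1 and 2]{Ch1} it is also reducible by a continuous map from $\R^d/2\Z^d$ to that group.

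\subsection{Non-monotone families in $SL(2,\R)$}

A one-frequency analytic $SL(2,\R)$-cocycle is \emph{subcritical} if its Lyapunov exponent vanishes on a complex neighbourhood of the circle. Avila \cite{A} proved that such a cocycle is almost reducible, and that it is analytically reducible if its frequency and fibered rotation number form a Diophantine vector. His conjugacies may change sign after one period, which is corrected by a factor $e^{i\pi\theta}$.

\begin{cor} Let $\alpha$ be a Diophantine number. Consider a real-analytic family, parametrized by an interval, of analytic $SL(2,\R)$-cocycles over $\alpha$ which are homotopic to constants. Suppose that each of them is subcritical or uniformly hyperbolic. If the fibered rotation number is not constant, then almost every cocycle of the family is reducible.\end{cor}

\dem Uniformly hyperbolic cocycles over $\alpha$ are Diophantine reducible, so the whole family is almost reducible. The rotation number is continuous, so at some parameter it forms a Diophantine vector with $\alpha$. This parameter is Diophantine reducible, and theorem \ref{discr} applies with $n=2$. $\Box$

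\subsection{Is the loss of periodicity exceptional?}

In \cite[section 4.3]{Ch1} it is asked whether, in a non-degenerate family, the exponents avoid $\R+\frac12\Gamma$ for almost all parameters, so that the period need not be doubled. The answer depends on the group.

\begin{cor} Suppose that $A_\la$ is real and antisymmetric for $\la$ in an interval contained in $\Lambda$, and that some $\la\in\Lambda$ has distinct Lyapunov exponents. Then for almost every $\la$ in the interval, $A_\la$ is reducible by a continuous map $\T^d\to O(n)$.\end{cor}

\dem Apply theorem \ref{crit} on $\T^d$, and again on $\R^d/2\Z^d$, where $\Gamma$ becomes $\frac12\Gamma$. For almost every $\la$, the cocycle is reducible and its exponents are distinct modulo $\frac12\Gamma$. In particular, at most one exponent lies in $\frac12\Gamma$.

The exponents are imaginary, they are symmetric about $0$ modulo $\Gamma$, and their sum lies in $\Gamma$. Those outside $\frac12\Gamma$ cancel in pairs. So the remaining one, if there is one, lies in $\Gamma$ and can be taken equal to $0$. By \cite[proposition 1]{Ch1}, an $O(n)$-valued cocycle reducible to a constant with no non-zero eigenvalue in $\R+\frac12\Gamma$ is $O(n)$-reducible on $\T^d$. $\Box$

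\medskip
For $SL(2,\R)$ the answer is negative, because of the classical gaps with odd label. Let $J$ be the rotation by $\pi/2$, let $H=\mathrm{diag}(1,-1)$, and consider
$$A_\la(\theta)=\la J+\eps\,e^{\pi\theta_1J}He^{-\pi\theta_1J}.$$
This is a $1$-periodic, arbitrarily small perturbation of the non-degenerate family $\la J$. The map $e^{-\pi\theta_1J}$ conjugates it to $(\la-\pi\omega_1)J+\eps H$, which is hyperbolic for $|\la-\pi\omega_1|<\eps$. On this whole interval the unstable line bundle is not orientable, so no real conjugacy defined on $\T^d$ reduces the cocycle.

\bigskip
\noindent\textbf{Question:} By theorem \ref{main}, a set of positive length of Diophantine reducible parameters forces (a) in every dimension. By theorem \ref{crit}, one such parameter suffices when $n=2$. We do not know whether one parameter suffices when $n\geq3$.

\end{document}
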